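\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tikz}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\unit}{\mathbb{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Quantum invariants from one relation between arcs]{Coloured Jones and Alexander polynomials from one relation between arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anghel proved that the $N^{th}$ coloured Jones and coloured Alexander polynomials of a knot are two specialisations of one intersection pairing in a covering of a configuration space. We give a short proof of this theorem which does not assume the Kohno--Martel identification between homological and quantum braid representations. It rests on a three-term relation in ordinary relative homology, obtained by pushing one arc across a disc. Iterating this relation produces the $R$-matrix, and both invariants then follow from the same computation.
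\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The coloured Jones polynomials $J_N(L,q)$ \cite{RT} and the coloured Alexander polynomials $\Phi_N(L,\lambda)$ \cite{ADO} are defined from the $R$-matrix of $U_q(sl(2))$, at generic $q$ and at roots of unity respectively. Their connection with configuration spaces goes back to Lawrence's homological braid representations \cite{Law} and to the Lawrence--Bigelow intersection formula for the Jones polynomial \cite{Big}. Kohno \cite{Koh} identified Lawrence's representations with quantum ones, and Martel \cite{Mar} extended this to an integral statement about full tensor products of Verma modules. Using Martel's theorem, Anghel \cite{An} obtained both $J_N$ and $\Phi_N$ from one explicit pair of homology classes.

The related models in \cite{An2}, \cite{Mar2} and \cite{MW} depend on Martel's theorem as well. Its proof uses a basis theorem for Borel--Moore homology and a calculus for configuration spaces of many points on an arc. This suggests the following problem.
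\begin{itemize}
\item \textbf{Question.} Can the intersection formula be proved directly from the arcs which appear in its statement?
\end{itemize}
We show that it can, and that it is enough to move one point of the configuration at a time.

\subsection{The topological model}
Fix $n,N\geq 2$ and put $m=(n-1)(N-1)$. The model lives in a $\Z\oplus\Z$-covering of the configuration space of $m$ points in a disc with $2n-1$ punctures. It has three ingredients, defined in Sections \ref{S:hom} and \ref{S:classes}:
\begin{enumerate}
\item two homology modules $H_{2n-1,m}$ and $H^{\partial}_{2n-1,m}$, with an intersection pairing $\langle\ ,\ \rangle$ taking values in $\Z[x^{\pm1},d^{\pm1}]$;
\item a combination of lifts of products of disjoint arcs,
$$\mathscr E_n^N=\sum_{i_1,\dots,i_{n-1}=0}^{N-1}d^{\,i_1+\dots+i_{n-1}}\ \tilde{\mathscr U}_{0,i_1,\dots,i_{n-1},N-1-i_{n-1},\dots,N-1-i_1}\in H_{2n-1,m};$$
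\item a class $\mathscr G_n^N\in H^{\partial}_{2n-1,m}$, carried by the configurations with $N-1$ points on each of $n-1$ figure eights.
\end{enumerate}

\begin{notation}
We write $\psi_{q,\lambda}$ for the specialisation $x\mapsto q^{2\lambda}$, $d\mapsto q^{-2}$, and we put $\xi_N^{z}=e^{\pi i z/N}$ for $z\in\C$.
\end{notation}

\begin{theorem}[Intersection model, Anghel \cite{An}]\label{T:main}
Let the oriented knot $L$ be the closure of $\beta_n\in B_n$, let $w$ be the writhe of $\beta_n$, and let $\unit_{n-1}$ be the trivial braid on $n-1$ strands. Then
\begin{align*}
J_N(L,q)&=q^{-(N-1)w}\,q^{(N-1)(n-1)}\ \langle(\beta_n\cup\unit_{n-1})\mathscr E_n^N,\mathscr G_n^N\rangle|_{\psi_{q,N-1}},\\
\Phi_N(L,\lambda)&=\xi_N^{(N-1)\lambda w}\,\xi_N^{\lambda(1-N)(n-1)}\ \langle(\beta_n\cup\unit_{n-1})\mathscr E_n^N,\mathscr G_n^N\rangle|_{\psi_{\xi_N,\lambda}}.
\end{align*}
\end{theorem}

For $N\geq3$ the lift which defines $\mathscr G_n^N$ needs some care at the double points of the figure eights. We explain this in Remark \ref{R:double}. The proof applies to every class having the intersection numbers assigned to $\mathscr G_n^N$ in \cite{An}.

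\subsection{The three-term relation}
A half twist turns some straight arcs into hooks, which pass over one puncture and end at the next. Suppose that $a$ straight arcs end at the first of these punctures. Pulling down the innermost hook gives
$$\text{hook}=(1-x^{-1}d^{-a})\cdot(\text{arc to the first})+x^{-1}d^{-a}\cdot(\text{arc to the second}).$$
The two terms define operators which commute up to a factor $d$. So the $q$-binomial theorem removes all the hooks, and the result is the $R$-matrix in a rescaled basis. Both sides of Theorem \ref{T:main} are sums of diagonal matrix entries, and these are unchanged by rescaling.

We need no basis theorem for the homology, no quantum group action on it, and no relations between Borel--Moore classes. The twisted dualities, the localised coefficient ring and the comparison between two homology theories used in \cite{An} also drop out. Beyond the definitions of the invariants and of the pairing, we use only elementary singular homology and the $q$-binomial theorem.

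\subsection{Relation to earlier work}
Proposition \ref{P:ident} is a form of the Kohno--Martel identification. Our contribution is its short proof, together with the resulting route to Theorem \ref{T:main}. Deforming families of disjoint paths in order to find quantum group formulas is an idea used by Felder and Wieczerkowski \cite{FW}, and breaking arcs is a basic tool in \cite{Mar}. At $x=d^{1-N}$, the coefficients in Proposition \ref{P:twist} are the probabilities of Bigelow's cabled bowling model \cite{Big2}. Huynh and L\^e \cite{HL} describe the $R$-matrix algebraically through $q$-commuting operators.

Homological trace formulas for these invariants appear in \cite{Ito}, \cite{Mar2} and \cite{MW}. From \cite{An} we take, and reprove, two observations: the specialised $R$-matrix preserves the span of the first $N$ vectors, and the figure eights select the symmetric partitions.

\subsection*{Structure of the paper}
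Section \ref{S:not} fixes notation. Section \ref{S:quantum} writes the two invariants as one sum of diagonal entries. In Section \ref{S:hom} we prove the three-term relation and deduce the braid action. Section \ref{S:classes} defines the two classes, and Section \ref{S:proof} proves Theorem \ref{T:main}.

\section{Notations}\label{S:not}

We regard $\Lambda=\Z[x^{\pm1},d^{\pm1}]$ as a subring of $\Z[s^{\pm1},q^{\pm1}]$ and abbreviate the inverses of its variables:
$$x=s^2,\qquad d=q^{-2},\qquad y=x^{-1},\qquad t=d^{-1}.$$
Thus $\psi_{q,\lambda}$ is the restriction of $s\mapsto q^{\lambda}$. Put $[a]=(q^a-q^{-a})/(q-q^{-1})$ and $(a)_d=1+d+\dots+d^{a-1}$. The associated binomial coefficients satisfy
\begin{equation}\label{eq:binom}
\frac{[j+r]!}{[j]!\,[r]!}=q^{rj}\binom{j+r}{r}_{\!d},\qquad \binom{i}{r}_{\!t}=t^{r(i-r)}\binom{i}{r}_{\!d}.
\end{equation}
We also set $\Pi_{j,r}=\prod_{l=0}^{r-1}(1-yt^{j+l})$.

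\begin{notation}[Partitions]
A \emph{partition} is a tuple $e=(e_0,\dots,e_{2n-2})\in\N^{2n-1}$ with sum $m$. For $\bi=(i_1,\dots,i_{n-1})\in\{0,\dots,N-1\}^{n-1}$ we put $|\bi|=i_1+\dots+i_{n-1}$ and
$$e(\bi)=(0,i_1,\dots,i_{n-1},N-1-i_{n-1},\dots,N-1-i_1).$$
The partitions $e(\bi)$ are called \emph{symmetric}.
\end{notation}

\section{Quantum invariants from $U_q(sl(2))$}\label{S:quantum}

\subsection{The two invariants}
We treat two cases together:
\begin{itemize}
\item[(J)] $q$ is generic, $\lambda=N-1$ and $\kappa=1$, over the field $\Q(q)$;
\item[(A)] $q=\xi_N$, $\lambda\in\C$ and $\kappa=1-N$, over the field $\C$.
\end{itemize}
In both of them
\begin{equation}\label{eq:cases}
[N]\,[\lambda-N+1]=0,\qquad [N-1]!\neq0,\qquad q^{2\kappa}=q^2.
\end{equation}
Let $V$ be the module with basis $v_0,\dots,v_{N-1}$ and action
$$Kv_j=q^{\lambda-2j}v_j,\qquad Ev_j=v_{j-1},\qquad Fv_j=[j+1][\lambda-j]\,v_{j+1},$$
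where $v_{-1}=v_N=0$. The representation $\varphi_V$ of $B_n$ on $V^{\otimes n}$ is given by the usual braiding
\begin{equation}\label{eq:braiding}
T\circ\sum_{r=0}^{N-1}q^{r(r-1)/2}\,\frac{(q-q^{-1})^r}{[r]!}\,E^r\otimes F^r,
\end{equation}
where $T(v_a\otimes v_b)=q^{2ab-\lambda(a+b)}\,v_b\otimes v_a$.

\begin{definition}[The invariants \cite{RT}, \cite{ADO}, normalised as in \cite{An}]\label{D:inv}
Let $Q(L)$ be the coefficient of $v_0$ in
$$q^{-\kappa\lambda w}\ \operatorname{Tr}_{2,\dots,n}\Bigl(\bigl(1\otimes(K^{\kappa})^{\otimes(n-1)}\bigr)\,\varphi_V(\beta_n)\Bigr)\,v_0,$$
where the trace is taken over the last $n-1$ factors. Then $J_N(L,q)=Q(L)$ in case (J), and $\Phi_N(L,\lambda)=Q(L)$ in case (A).
\end{definition}

\subsection{A formula over two variables}
Let $\hat V$ be the free $\Z[s^{\pm1},q^{\pm1}]$-module on $v_0,v_1,\dots$, and define
\begin{equation}\label{eq:R}
\mathscr R(v_i\otimes v_j)=\sum_{r=0}^{i}s^{r-i-j}\,t^{(i-r)(j+r)}\binom{j+r}{r}_{\!d}\,\Pi_{j,r}\ v_{j+r}\otimes v_{i-r}.
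\end{equation}
For fixed $i+j$ this matrix is triangular up to the flip of the factors, and its entries with $r=0$ are units. So $\mathscr R$ is invertible. It is the Verma module braiding of \cite{JK}, and we write $\hat\varphi$ for the resulting braid action on tensor powers of $\hat V$. Let $D_{\bi}(\beta_n)$ be the diagonal entry of $\hat\varphi(\beta_n)$ at $v_0\otimes v_{i_1}\otimes\dots\otimes v_{i_{n-1}}$.

\begin{lemma}[The invariants as diagonal sums]\label{L:trace}
In both cases,
$$Q(L)=q^{\kappa\lambda(n-1-w)}\sum_{\bi}q^{-2|\bi|}\,D_{\bi}(\beta_n)|_{s=q^\lambda}.$$
\end{lemma}

\begin{proof}
Let $i,j<N$ and $r\leq i$. For $s=q^\lambda$ we have
$$(q-q^{-1})[\lambda-j-l]=sq^{-j-l}(1-yt^{j+l}).$$
Together with \eqref{eq:binom}, this shows that the $r^{th}$ coefficient in \eqref{eq:R} specialises to
$$q^{2(i-r)(j+r)-\lambda(i+j)}\ q^{r(r-1)/2}\,\frac{(q-q^{-1})^r}{[r]!}\ \prod_{l=0}^{r-1}[j+l+1][\lambda-j-l].$$
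If $j+r<N$, this is the coefficient given by \eqref{eq:braiding}. If $j+r\geq N$, the factor with $l=N-1-j$ vanishes by \eqref{eq:cases}. Hence the specialised $\mathscr R$ preserves $V\otimes V$ and restricts to \eqref{eq:braiding}. As $V$ is finite dimensional, $\mathscr R^{-1}$ preserves $V\otimes V$ too. So $\varphi_V$ is a restriction of the specialised $\hat\varphi$. Finally, $K^{\kappa}v_i=q^{\kappa\lambda}q^{-2i}v_i$ by \eqref{eq:cases}, and Definition \ref{D:inv} becomes the stated sum.
\end{proof}

\section{The homological braid action}\label{S:hom}

\subsection{The covering space and its homology}
We draw the disc as a rectangle and the punctures as square holes. Let $\Sigma$ be $(-1,2n-1)\times[-1,1)$ with small open squares removed around the points $(k,0)$, for $0\leq k\leq 2n-2$. Its boundary consists of the bottom side $W$ and the boundaries $P_0,\dots,P_{2n-2}$ of the holes. Let $C$ be the space of unordered configurations of $m$ points in $\Sigma$. It is an oriented $2m$-manifold, and $\partial C$ consists of the configurations which meet $\partial\Sigma$.

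Let $\phi:\pi_1(C)\to\langle x\rangle\times\langle\delta\rangle\cong\Z\oplus\Z$ be the homomorphism which sends an anticlockwise loop of one point around one hole to $x$, and an anticlockwise exchange of two nearby points to $\delta$. In the associated covering $\tilde C$, the lift of a loop $\ell$ starting at $\tilde z$ ends at $\phi(\ell)\tilde z$. We identify the group ring of the deck group with $\Lambda$ by setting
$$d=-\delta.$$
The configurations contained in $W$ form a contractible set, and we fix a lift $\tilde C_W$ of it to serve as the base point.

\begin{definition}[Homology and intersection pairing]
Put
$$H_{2n-1,m}=H_m(\tilde C,\partial\tilde C;\Z),\qquad H^{\partial}_{2n-1,m}=H^{\mathrm{lf}}_m(C;\Lambda),$$
the second being Borel--Moore homology twisted by $\phi$. Poincar\'e--Lefschetz duality pairs these modules (see \cite[Theorem A]{AP}). On lifts $M,M'$ of transverse oriented submanifolds the pairing is
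\begin{equation}\label{eq:pairing}
\langle M,M'\rangle=\sum_{g}(M\cdot gM')\,g\in\Lambda,
\end{equation}
where $g$ runs over the deck group and the dot is the algebraic intersection number. It is $\Lambda$-linear in the first variable.
\end{definition}

The group $B_{2n-1}$ acts by homeomorphisms of $\Sigma$ which fix $W$ pointwise, the generators being clockwise half twists. These homeomorphisms preserve $\phi$. Their lifts fixing $\tilde C_W$ give a $\Lambda$-linear action on $H_{2n-1,m}$.

\begin{remark}[Conventions]
This is the setting of \cite{An} in the form given in \cite{AP}. The marked boundary point is widened to $W$ and the punctures are widened to holes. Omitting the other three sides makes $H^{\partial}_{2n-1,m}$ relative to them. The sign in $d=-\delta$ is explicit in \cite{An2}. Equivalently, one takes $d$ as the monodromy and gives an intersection point the product of its local signs in the disc, as in the computations of \cite{An}.
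\end{remark}

\begin{definition}[Classes given by arcs]\label{D:arcs}
Consider $m$ disjoint arcs in $\Sigma$, each running from a \emph{foot} on $W$ to a hole. Number them by their feet, from left to right. Their product is a cube $[0,1]^m\to C$ with boundary in $\partial C$. We lift it so that the corner formed by the feet lies in $\tilde C_W$, and we obtain a class in $H_{2n-1,m}$. This class is unchanged by isotopy through such families of arcs.

For a partition $e$, let $U_e$ be the class given by $e_k$ vertical segments from $W$ to the bottom of $P_k$, for each $k$.
\end{definition}

\subsection{Removing one hook}
Let $\sigma$ be the half twist exchanging the holes $k$ and $k+1$. The segments which end at the other holes stay fixed in what follows, so we write $U_{i,j}$ for $U_e$ when $(e_k,e_{k+1})=(i,j)$.

A \emph{hook} is an arc which rises from $W$ just to the left of $P_k$, passes over $P_k$ and ends on the top of $P_{k+1}$. Let $U^h_{a,b}$ be the class given by $h$ nested hooks, $a$ segments to $P_k$, $b$ segments to $P_{k+1}$ and the fixed segments. In particular $U^0_{a,b}=U_{a,b}$.

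The half twist carries the hole $k$ over the hole $k+1$, while the latter slides to the left. The $j$ segments attached to the lower hole now end on $P_k$, and the $i$ segments attached to the upper hole become hooks. The feet stay on $W$ in the same order, so the lift and the orientation are those of Definition \ref{D:arcs}. Therefore
\begin{equation}\label{eq:sigma}
\sigma\,U_{i,j}=U^{i}_{j,0}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[black!10] (0,0)--(0,2.2)--(3.4,2.2)--(3.4,1.8)--(3,1.8)--(3,1)--(3.15,1)--(3.15,0)--(1.55,0)--(1.55,1)--(1.7,1)--(1.7,1.8)--(0.5,1.8)--(0.5,1)--(0.65,1)--(0.65,0)--cycle;
\draw[thick] (-1,0)--(4.8,0) node[right]{$W$};
\draw[thick] (0.5,1) rectangle (1.7,1.8);
\draw[thick] (3,1) rectangle (4.2,1.8);
\node at (1.1,1.4) {$P_k$};
\node at (3.6,1.4) {$P_{k+1}$};
\draw[red,very thick] (0,0)--(0,2.2)--(3.4,2.2)--(3.4,1.8);
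\draw[red] (-0.3,0)--(-0.3,2.45)--(3.65,2.45)--(3.65,1.8);
\draw[red] (-0.5,0)--(-0.5,2.65)--(3.85,2.65)--(3.85,1.8);
\foreach \u in {1,1.2,3.6,3.8} {\draw[red] (\u,0)--(\u,1);}
\foreach \u in {0.65,1.55,3.15} {\draw[blue,dashed,thick] (\u,0)--(\u,1);}
\node at (-0.4,-0.22) {$h$};
\node at (0,-0.25) {$\eta$};
\node at (0.65,-0.25) {$\alpha_1$};
\node at (1.1,-0.24) {$a$};
\node at (1.58,-0.25) {$\alpha_2$};
\node at (3.15,-0.25) {$\alpha_3$};
\node at (3.7,-0.22) {$b$};
\end{tikzpicture}
\caption{The innermost hook $\eta$ is pushed across the shaded disc.}
\label{F:hook}
\end{figure}

\begin{lemma}[Three-term relation]\label{L:hook}
$$U^{h+1}_{a,b}=(1-yt^a)\,U^{h}_{a+1,b}+yt^a\,U^{h}_{a,b+1}.$$
\end{lemma}

\begin{proof}
Let $\eta$ be the innermost hook. Draw vertical segments $\alpha_1$ and $\alpha_2$ from $W$ to $P_k$, to the left and to the right of the $a$ segments. Draw a vertical segment $\alpha_3$ from $W$ to $P_{k+1}$, to the left of the $b$ segments (Figure \ref{F:hook}). Let $\eta'$ be the path which starts at the foot of $\eta$ and runs along $W$, up $\alpha_1$, clockwise along $P_k$, down $\alpha_2$, along $W$, up $\alpha_3$, and clockwise along $P_{k+1}$ to the end of $\eta$.

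The paths $\eta$ and $\eta'$ bound a disc in $\Sigma$ which misses the other $m-1$ arcs. So we may replace $\eta$ by $\eta'$ in the lifted cube without changing its class. Subdivide the cube according to the seven pieces of $\eta'$. The four pieces lying in $\partial\Sigma$ give chains in $\partial\tilde C$, which contribute zero. The piece $\alpha_1$ contributes $U^h_{a+1,b}$.

The pieces $\alpha_2$ and $\alpha_3$ lie over the cubes defining $U^h_{a+1,b}$ and $U^h_{a,b+1}$. To find their lifts, hold the other $m-1$ points at their feet. When the moving point returns to $W$, it has passed clockwise over one hole and over $a$ points of the configuration. So both cubes have their corner in $x^{-1}\delta^{-a}\,\tilde C_W$. To restore the left-to-right order, the moving coordinate must pass $a$ others, which changes the orientation by $(-1)^a$. The total factor is $x^{-1}(-\delta)^{-a}=yt^a$. Since $\alpha_2$ is traversed downwards, the two contributions are $-yt^a\,U^h_{a+1,b}$ and $yt^a\,U^h_{a,b+1}$.
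\end{proof}

\begin{proposition}[Action of a half twist]\label{P:twist}
\begin{equation}\label{eq:twist}
\sigma\,U_{i,j}=\sum_{r=0}^{i}\binom{i}{r}_{\!t}\,(yt^j)^{i-r}\,\Pi_{j,r}\ U_{j+r,\,i-r}.
\end{equation}
\end{proposition}

\begin{proof}
On the free $\Lambda$-module with basis the pairs $(a,b)\in\N^2$, define
$$X(a,b)=(1-yt^a)\cdot(a+1,b),\qquad Y(a,b)=yt^a\cdot(a,b+1).$$
By \eqref{eq:sigma} and $i$ applications of Lemma \ref{L:hook}, the class $\sigma U_{i,j}$ is the image of $(X+Y)^i(j,0)$ under $(a,b)\mapsto U_{a,b}$. Since $YX=tXY$, the $q$-binomial theorem gives $(X+Y)^i=\sum_r\binom{i}{r}_t X^rY^{i-r}$. Finally, $X^rY^{i-r}(j,0)=(yt^j)^{i-r}\,\Pi_{j,r}\cdot(j+r,i-r)$.
\end{proof}

\subsection{Comparison with the $R$-matrix}
For each partition $e$ put
$$u_e=s^{\sum_k ke_k}\ \prod_k(e_k)_d!\ \ v_{e_0}\otimes\dots\otimes v_{e_{2n-2}}\in\hat V^{\otimes(2n-1)}.$$
These vectors form a basis of a free $\Lambda$-submodule $\mathscr M$.

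\begin{proposition}[Quantum and homological actions]\label{P:ident}
The action $\hat\varphi$ of $B_{2n-1}$ preserves $\mathscr M$, and the $\Lambda$-linear map $\Theta:\mathscr M\to H_{2n-1,m}$ given by $\Theta(u_e)=U_e$ is equivariant.
\end{proposition}

\begin{proof}
By \eqref{eq:R}, the coefficient of $u_{j+r,i-r}$ in $\hat\varphi(\sigma)u_{i,j}$ is
\begin{multline*}
\frac{s^{j}\,(i)_d!\,(j)_d!}{s^{i-r}\,(j+r)_d!\,(i-r)_d!}\cdot s^{r-i-j}\,t^{(i-r)(j+r)}\binom{j+r}{r}_{\!d}\,\Pi_{j,r}\\
=(yt^j)^{i-r}\ t^{r(i-r)}\binom{i}{r}_{\!d}\,\Pi_{j,r}.
\end{multline*}
By \eqref{eq:binom}, this is the coefficient in \eqref{eq:twist}. So $\sigma$ preserves $\mathscr M$ and commutes with $\Theta$. Its matrix is triangular up to the flip, and the entries with $r=0$ are units of $\Lambda$. Hence $\sigma$ is bijective on $\mathscr M$, and $\sigma^{-1}$ commutes with $\Theta$ as well.
\end{proof}

\section{The two homology classes}\label{S:classes}

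Let $o=(n-\frac12,1)$, a point on the top side of the rectangle. For $1\leq k\leq 2n-2$, choose a simple loop $\ell_k$ which descends from $o$ on the left of $P_k$, passes horizontally under it, and returns to $o$ on its right. We take these loops disjoint away from $o$, so that a vertical segment from $W$ to $P_k$ crosses $\ell_k$ once and meets no other loop. A segment to $P_0$ meets none of them. For $1\leq k\leq n-1$, the $k^{th}$ \emph{figure eight} is $\ell_k\cup\ell_{2n-1-k}$ (Figure \ref{F:classes}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (-1,0)--(7.1,0) node[right]{$W$};
\draw[dotted] (-1,0)--(-1,3)--(7.1,3)--(7.1,0);
\foreach \k in {0,...,4} {
\draw[thick] (1.5*\k-0.3,0.9) rectangle (1.5*\k+0.3,1.5);
\node at (1.5*\k,1.2) {$\k$};}
\foreach \k in {1,4} {
\draw[green!50!black,thick,rounded corners] (3.75,3)--(1.5*\k-0.55,1.7)--(1.5*\k-0.55,0.5)--(1.5*\k+0.55,0.5)--(1.5*\k+0.55,1.7)--(3.75,3);}
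\foreach \k in {2,3} {
\draw[green!50!black,thick,dashed,rounded corners] (3.75,3)--(1.5*\k-0.55,1.7)--(1.5*\k-0.55,0.5)--(1.5*\k+0.55,0.5)--(1.5*\k+0.55,1.7)--(3.75,3);}
\foreach \u in {1.4,1.6,3,4.5} {\draw[red,thick] (\u,0)--(\u,0.9);}
\node[above] at (3.75,3) {$o$};
\end{tikzpicture}
\caption{The two figure eights and the segments of $U_{e(\bi)}$, for $n=N=3$ and $\bi=(2,1)$.}
\label{F:classes}
\end{figure}

Let $G_n^N\subset C$ be the set of configurations with $N-1$ points on each figure eight. Since $o\notin\Sigma$, this is a disjoint union of properly embedded open $m$-cells $G_{\bi}$, where $G_{\bi}$ has $i_k$ points on $\ell_k$ for $1\leq k\leq n-1$.

Suppose that a configuration lies both in $G_n^N$ and in the cube of $U_e$. Then each of its points is the crossing of a segment with a loop. This forces $e_0=0$ and $e_k+e_{2n-1-k}=N-1$ for $1\leq k\leq n-1$, so $e$ is symmetric. Conversely, the cube of $U_{e(\bi)}$ meets $G_n^N$ transversally in exactly one configuration $z_{\bi}$, which lies in $G_{\bi}$.

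\begin{definition}[First and second classes]\label{D:classes}
For each $\bi$, choose any orientation and any lift of the cube of $U_{e(\bi)}$, for instance those of \cite{An}. The resulting class $\tilde{\mathscr U}_{e(\bi)}$ is $U_{e(\bi)}$ times a unit of $\Lambda$. Let $\tilde G_{\bi}$ be the lift of $G_{\bi}$ which meets this lifted cube above $z_{\bi}$, oriented so that the intersection is positive. Put
$$\mathscr E_n^N=\sum_{\bi}d^{|\bi|}\,\tilde{\mathscr U}_{e(\bi)},\qquad \mathscr G_n^N=\sum_{\bi}[\tilde G_{\bi}].$$
\end{definition}

By \eqref{eq:pairing} and the preceding count,
\begin{equation}\label{eq:dual}
\langle\tilde{\mathscr U}_{e(\bi)},\mathscr G_n^N\rangle=1,\qquad \langle U_e,\mathscr G_n^N\rangle=0\ \text{ if $e$ is not symmetric}.
\end{equation}

\begin{remark}[The double points]\label{R:double}
In \cite{An} the double points are drawn inside the disc, and the lifts are fixed by paths to the base point, chosen so that \eqref{eq:dual} holds. For $N=2$ this gives an immersed torus, which lifts. For $N\geq3$, two points near an interior double point, one on each branch, can wind around each other. This loop has monodromy $\delta^{\pm2}$, so the lift has to be taken cell by cell. Sliding the double points up to $o$ makes each cell a cycle.

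The slide can be made along the vertical line through $o$. This line misses the segments and their images under $\beta_n\cup\unit_{n-1}$, so the intersection points counted in Theorem \ref{T:main} do not change. In any case, the next section uses nothing about $\mathscr G_n^N$ except \eqref{eq:dual}.
\end{remark}

\section{Intersection model for the coloured Jones and Alexander invariants}\label{S:proof}

We now prove Theorem \ref{T:main}.

\subsection{Step I -- The pairing over two variables}
Fix $\bi$ and write $\hat\varphi(\beta_n\cup\unit_{n-1})\,u_{e(\bi)}=\sum_f c_f\,u_f$, with $c_f\in\Lambda$. By Proposition \ref{P:ident},
$$(\beta_n\cup\unit_{n-1})\,U_{e(\bi)}=\sum_f c_f\,U_f.$$
The braid acts trivially on the last $n-1$ tensor factors, so every $f$ with $c_f\neq0$ has the same last $n-1$ entries as $e(\bi)$. A symmetric partition is determined by these entries. By \eqref{eq:dual}, only $f=e(\bi)$ can contribute to the pairing with $\mathscr G_n^N$.

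The coefficient $c_{e(\bi)}$ is a diagonal entry, so it is unchanged when the basis vectors are multiplied by non-zero scalars. Hence $c_{e(\bi)}=D_{\bi}(\beta_n)$. Since $\tilde{\mathscr U}_{e(\bi)}$ is a multiple of $U_{e(\bi)}$, we get
$$\langle(\beta_n\cup\unit_{n-1})\,\tilde{\mathscr U}_{e(\bi)},\mathscr G_n^N\rangle=D_{\bi}(\beta_n)\,\langle\tilde{\mathscr U}_{e(\bi)},\mathscr G_n^N\rangle=D_{\bi}(\beta_n).$$
Summing over $\bi$ gives the following identity in $\Lambda$:
\begin{equation}\label{eq:two}
\langle(\beta_n\cup\unit_{n-1})\,\mathscr E_n^N,\mathscr G_n^N\rangle=\sum_{\bi}d^{|\bi|}\,D_{\bi}(\beta_n).
\end{equation}

\subsection{Step II -- The two specialisations}
Comparing \eqref{eq:two} with Lemma \ref{L:trace}, we obtain
$$Q(L)=q^{\kappa\lambda(n-1-w)}\ \langle(\beta_n\cup\unit_{n-1})\,\mathscr E_n^N,\mathscr G_n^N\rangle|_{\psi_{q,\lambda}}.$$
In case (J) we have $\kappa\lambda=N-1$, which gives the formula for $J_N(L,q)$. In case (A) we have $q=\xi_N$ and $\kappa\lambda=(1-N)\lambda$, which gives the formula for $\Phi_N(L,\lambda)$. This proves Theorem \ref{T:main}.\qed

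\begin{example}[The trefoil]
Take $n=2$ and $\beta_2=\sigma^3$. By \eqref{eq:twist}, $\sigma U_{0,i}=U_{i,0}$, and $U_{0,i}$ occurs in $\sigma U_{a,b}$ only for $(a,b)=(i,0)$. The diagonal entry of $\sigma^3$ at $(0,i)$ therefore comes from the single sequence $(0,i)\to(i,0)\to(i,0)\to(0,i)$, and equals $\Pi_{0,i}\,y^i$. So the pairing is
$$\sum_{i=0}^{N-1}d^{\,i}x^{-i}\prod_{l=0}^{i-1}(1-x^{-1}d^{-l}).$$
For $N=2$, Theorem \ref{T:main} gives the Jones polynomial $q^{-2}+q^{-6}-q^{-8}$ and the Alexander polynomial $x-1+x^{-1}$, where $x=\xi_2^{2\lambda}$.
\end{example}

\end{document}
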